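\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\biboptions{sort&compress,square,numbers}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\begin{frontmatter}
\title{Invariant measures and asymptotic behavior of semiflows with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

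\begin{abstract}
All finite invariant measures of a semiflow with jumps are determined from its post-jump chain. No continuity, non-explosion or bound on the jump rate is assumed, and active boundaries are allowed. Apart from measures under which no jump occurs, they correspond one-to-one to the recurrent $\sigma$-finite invariant measures of the chain with finite mean holding time. This replaces the sufficient condition of Biedrzycka and Tyran-Kami\'nska for an invariant density by a necessary and sufficient one. For an irreducible chain we also prove that the semigroup is asymptotically stable, is asymptotically periodic, or converges to zero in measure, unless every real number is an approximate frequency of the chain. No partial integrality is needed. When an invariant density exists, the condition on frequencies is equivalent to a uniform form of asymptotic periodicity.
\end{abstract}
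\end{frontmatter}

\section{Introduction}\label{s:intro}

A semiflow with jumps is a piecewise deterministic Markov process (PDMP) in the sense of \cite{davis}. It moves along deterministic trajectories and changes its position at random times. We describe its invariant measures and its long time behavior in terms of the chain of post-jump positions.

Let $E$ be a standard Borel space. All sets and maps below are measurable. Each $x\in E$ has an exit time $t_*(x)\in(0,\infty]$ and a trajectory $\pi_tx\in E$, $0\le t<t_*(x)$, with $\pi_0x=x$, $t_*(\pi_tx)=t_*(x)-t$ and $\pi_s\pi_tx=\pi_{s+t}x$. The intensity $\varphi\colon E\to[0,\infty)$ satisfies $\int_0^t\varphi(\pi_sx)\,ds<\infty$ for $t<t_*(x)$. Started at $x$, the process follows the trajectory until a time $t_1\in(0,\infty]$ such that
\[
\PP_x(t_1>t)=1_{\{t<t_*(x)\}}\exp\Bigl(-\int_0^t\varphi(\pi_sx)\,ds\Bigr).
\]
The new position has law $\cJ(\pi_{t_1}x,\cdot)$ if $t_1<t_*(x)$, and law $\cJ_*(x,\cdot)$ if $t_1=t_*(x)<\infty$. Here $\cJ$ and $\cJ_*$ are stochastic kernels on $E$. The kernel $\cJ_*$ is constant along trajectories and describes an active boundary.

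Repeating this step gives jump times $t_n$ and positions $X_n=X(t_n)$, with $t_0=0$. The \emph{minimal process} $X(t)$ is sent to a cemetery state $\Delta$ at the explosion time $t_\infty=\lim t_n$. We put $X_n=\Delta$ if $t_n=\infty$, and all functions vanish at $\Delta$. The construction starts afresh at each jump time and, by lack of memory, at each fixed time $t<t_\infty$; see \cite{davis,jacobsen}. Define the kernels
\[
\cP_t(x,B)=\PP_x(X(t)\in B),\quad \cK(x,B)=\PP_x(X_1\in B),\quad \cR(x,B)=\EE_x\int_0^{t_1}1_B(X(t))\,dt .
\]
They act on measures from the right and on functions from the left. A measure $\mu$ is \emph{invariant for the process} if $\mu\cP_t=\mu$ for all $t$.

Our starting point is a theorem of Biedrzycka and Tyran-Kami\'nska \cite[Theorem 1.1]{bt}. It concerns differential equations in $\RR^d$ without active boundaries, with continuous $\varphi$ and $t_1<\infty$, and with flow and jump transformations that are nonsingular for a measure $m$. Suppose that the chain $(X_n)$ has exactly one invariant density $f_*$ and that $f_*>0$ a.e. The theorem says that the process is then non-explosive and has at most one invariant density, and that it has one if $\int\EE_x(t_1)f_*(x)\,m(dx)<\infty$.

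The first theorem removes all these hypotheses and adds the converse. Call a $\sigma$-finite measure $\nu$ \emph{recurrent} if $\nu\cK\ll\nu$ and, for every $g\ge0$, we have $\sum_n\cK^ng=\infty$ $\nu$-a.e.\ on $\{g>0\}$. The zero measure is allowed. Finite invariant measures of $\cK$ are recurrent.

\begin{theorem}\label{t:main}
\begin{enumerate}[\upshape(i)]
\item Let $\nu$ be a $\sigma$-finite measure with $\nu\cK\le\nu$ and
\begin{equation}\label{e:mean}
\int_E\EE_x(t_1)\,\nu(dx)<\infty .
\end{equation}
The following are equivalent, and each of them implies $\nu\cK=\nu$:
\begin{enumerate}[\upshape(a)]
\item $\nu$ is recurrent;
\item $\PP_x(t_\infty=\infty)=1$ for $\nu$-a.e.\ $x$;
\item $\EE_x(t_\infty)=\infty$ for $\nu$-a.e.\ $x$;
\item $\nu\cR$ is invariant for the process.
\end{enumerate}
\item The finite invariant measures of the process are exactly the measures
\[
\mu=\nu\cR+\mu^\circ,
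\]
where $\nu=\nu\cK$ is recurrent and satisfies \eqref{e:mean}, and $\mu^\circ$ is a finite invariant measure of the semiflow carried by $\{x:\PP_x(t_1=\infty)=1\}$. The representation is unique: $\nu(B)$ is the mean number of jumps into $B$ per unit time under $\PP_\mu$.
\end{enumerate}
\end{theorem}

To speak of densities we use two nonzero $\sigma$-finite reference measures, $m_0$ for the chain and $m$ for the process, and the condition
\begin{equation}\tag{N}\label{N}
\PP_x(t_1<\infty)=1\ \text{ for all }x,\qquad m_0\cK\ll m_0,\qquad m_0\cR\text{ and }m\text{ have the same null sets}.
\end{equation}
In the setting of \cite{bt} it holds with $m_0=m$; see \cite[Corollary 3.4 and Theorem 3.14]{bt}. With an active boundary, $m_0$ may have a singular part. Under \eqref{N} we define operators on nonnegative functions by
\[
(fm_0)\cK=(Kf)m_0,\qquad (fm_0)\cR=(R_0f)m,\qquad (fm)\cP_t=(P(t)f)m .
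\]
Then $K$ is a stochastic operator on $L^1(m_0)$, and $\{P(t)\}_{t\ge0}$ is the minimal semigroup on $L^1(m)$. We call $f$ a \emph{recurrent function} if $Kf=f$ and $fm_0$ is recurrent. A set $B$ is \emph{absorbing} if $m_0(B)>0$, $m_0(E\setminus B)>0$, and $\cK(x,B)=1$ for $m_0$-a.e.\ $x\in B$.

\begin{corollary}\label{c:dens}
Assume \eqref{N}. The map $f\mapsto R_0f$ is a bijection from the recurrent functions with $\int\EE_x(t_1)f(x)\,m_0(dx)=1$ onto the invariant densities of $\{P(t)\}_{t\ge0}$.

Suppose also that there are no absorbing sets, as is the case under the hypotheses of \cite[Theorem 1.1]{bt}. Then a nonzero recurrent function $f_*$, if there is one, is unique up to a factor and strictly positive a.e., and the process is then non-explosive. An invariant density exists if and only if such an $f_*$ exists and $\nu=f_*m_0$ satisfies \eqref{e:mean}. It is unique and strictly positive a.e.
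\end{corollary}

We turn to convergence. Let $\nu_0$ be a probability measure equivalent to $m_0$, and let $\TT$ be the unit circle. We call $\omega\in\RR$ an \emph{approximate frequency} if there are $u_n\colon E\to\TT$ such that
\begin{equation}\label{e:freq}
u_n(X_1)-e^{i\omega t_1}u_n(X_0)\to0\quad\text{in }\PP_{\nu_0}\text{-probability}.
\end{equation}
It is a \emph{frequency} if $u_n$ can be taken independent of $n$. The frequencies form a group $\Gamma$, and the approximate frequencies form a closed group $\Gamma_a\supseteq\Gamma$. Neither depends on the choice of $\nu_0$. Below, $\|\cdot\|$ is the norm of $L^1(m)$.

\begin{theorem}\label{t:tri}
Assume \eqref{N}, that there are no absorbing sets, and that $\Gamma_a\ne\RR$. Then exactly one of the following holds.
\begin{enumerate}[\upshape(1)]
\item There is an invariant density $h$, $\Gamma=\{0\}$, and $\|P(t)f-h\|\to0$ for every density $f$.
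\item There is an invariant density $h$, and $\Gamma=(2\pi/p)\ZZ$ for some $p>0$. There is $\rho\colon E\to\RR/p\ZZ$ with $\rho(X(t))=\rho(X(0))+t$ $\PP_m$-a.e.\ for each $t$, and
\[
\|P(t)f-q_f(\rho-t)\,h\|\to0\quad\text{for every density }f .
\]
Here $q_f$ is the density of the law of $\rho$ under $fm$ with respect to the uniform distribution.
\item There is no invariant density, and $P(t)f\to0$ locally in measure for every density $f$.
\end{enumerate}
\end{theorem}

The hypothesis $\Gamma_a\neq\RR$ can fail only if the elapsed time $t_k$ is an antisymmetric function of the two positions $X_0$ and $X_k$. It therefore holds when some power of $K$ is partially integral, when the chain is reversible, and whenever the positions do not determine the time (Proposition~\ref{p:crit}). It is also exactly the condition for a uniform version of alternatives (1) and (2). Put $U_\lambda=\int_0^\infty e^{-\lambda s}P(s)\,ds$.

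\begin{theorem}\label{t:unif}
Assume \eqref{N}, that there are no absorbing sets, and that $h$ is an invariant density. For $\tau>0$ we have $\Gamma_a\subseteq(2\pi/\tau)\ZZ$ if and only if
\begin{equation}\label{e:unif}
\lim_{t\to\infty}\ \sup_{|f|\le h}\|(P(t+\tau)-P(t))U_1f\|=0 .
\end{equation}
\end{theorem}

We give no criterion for convergence when $\Gamma_a=\RR$. In that case Theorem~\ref{t:tri} can fail, and the question includes deciding whether a given measure preserving semiflow is exact (Example~\ref{x:triv}).

Correspondences between the invariant measures of a PDMP and of its post-jump chain go back to Costa \cite{costa} and Davis \cite[Section 34]{davis}. Densities in the presence of boundaries are treated in \cite{gt}, and Polish state spaces with bounded intensities in \cite{czapla}. In these correspondences the invariant measure of the chain is finite. Dufour and Costa \cite{dc,cd} allow $\sigma$-finite measures, but they assume non-explosion and use a chain with additional sampling times. For countable chains Theorem~\ref{t:main} is classical \cite{miller}, and for a class of Harris recurrent PDMPs related statements appear in \cite{ghl}. The formula $\mu=\nu\cR$ is the inversion formula of Palm theory, familiar also from excursion theory \cite{kaspi}. Theorem~\ref{t:main} shows that recurrence is exactly the condition under which it applies to an arbitrary minimal PDMP.

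The usual route to asymptotic stability requires some $P(t)$ to dominate an integral operator \cite{pr00,pr16,gg}, and \cite[Corollary 3.16]{bt} assumes this in addition to its hypotheses on $K$. Greiner's zero--two law \cite[Appendix A]{gerlach} requires $P(t)$ and $P(t+\tau)$ to overlap. For Harris recurrent chains, Theorem~\ref{t:tri} is close to the results of \cite{dr} and to the Markov renewal theorem \cite{shurenkov,alsmeyer}. What is new, as far as we know, is that it requires neither a Harris condition nor overlapping, and no invariant measure is assumed. Theorem~\ref{t:unif} is an analogue for order intervals of the Katznelson--Tzafriri theorem, surveyed in \cite{bs}. The proofs borrow three ideas: space--time harmonic functions \cite{derriennic}, the marker construction of \cite{ss}, and the asymptotic independence of almost invariant sets \cite{js}.

Section~\ref{s:rec} collects the facts about recurrence that we need. Theorem~\ref{t:main} and Corollary~\ref{c:dens} are proved in Section~\ref{s:inv}, and Theorems~\ref{t:tri} and~\ref{t:unif} in Section~\ref{s:asy}. Section~\ref{s:suff} gives conditions for $\Gamma_a\ne\RR$, and Section~\ref{s:ex} contains examples.

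\section{Recurrent measures and stochastic operators}\label{s:rec}

For $\lambda\ge0$ define
\[
\cK_\lambda g(x)=\EE_x\bigl[e^{-\lambda t_1}g(X_1)\bigr],\quad
\cR_\lambda g(x)=\EE_x\int_0^{t_1}e^{-\lambda t}g(X(t))\,dt,\quad
\cU_\lambda=\int_0^\infty e^{-\lambda t}\cP_t\,dt .
\]
We use $\cK_\lambda$ also for imaginary $\lambda$. Splitting the time axis at the jump times, and using the Markov property at a fixed time before $t_1$, we get
\begin{equation}\label{e:id}
\cU_\lambda=\sum_{n\ge0}\cK_\lambda^n\cR_\lambda,\qquad \cK=\cK_1+\cR\cK_1,\qquad \cR=\cR_1+\cR\cR_1 .
\end{equation}
The measures $\cK(x,\cdot)$, $\cK_1(x,\cdot)$ and $(\cK-\cK_1)(x,\cdot)$ are equivalent, and so are $\cR(x,\cdot)$ and $\cR_1(x,\cdot)$. If $g>0$ everywhere, then $\cR_1g>0$ everywhere.

Under \eqref{N}, these identities show that $m\cK\ll m_0$ and that $m_0\cU_1$ has the same null sets as $m$. Since $\cU_1\cP_t\le e^t\cU_1$, we also have $m\cP_t\ll m$. Moreover, for bounded $g$,
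\begin{equation}\label{e:leb}
\lim_{\lambda\to\infty}\lambda\cU_\lambda g=g\quad m\text{-a.e.}
\end{equation}
Indeed, the convergence holds at $x$ whenever $\delta^{-1}\int_0^\delta|g(\pi_tx)-g(x)|\,dt\to0$ as $\delta\downarrow0$. By the Lebesgue differentiation theorem, the other points meet each trajectory in a null set of times. They thus form an $m_0\cR$-null set.

We use two classical results about a positive contraction $T$ of an $L^1$ space.

\smallskip\noindent\emph{Hopf's decomposition} \cite[Section 3.1]{krengel}. The space splits into sets $C$ and $D$ such that $T$ preserves $L^1(C)$ and the following hold a.e. For integrable $f\ge0$, the sum $\sum T^nf$ is finite on $D$ and infinite on $C\cap\{f>0\}$. For bounded $g\ge0$, the sum $\sum T^{*n}g$ is infinite on $C\cap\{g>0\}$. There is $\psi\ge0$, positive on $D$, with $\sum T^{*n}\psi\le1$.

\smallskip\noindent\emph{Neveu's theorem} \cite[Theorem 3.4.6]{krengel}. If $T$ has no invariant density, there are a function $\psi>0$ and integers $0\le k_1<k_2<\dots$ such that $\sum_jT^{*k_j}\psi$ is bounded.

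\smallskip
If $\nu\cK\le\nu$, then $g\mapsto\cK g$ is a positive contraction of $L^1(\nu)$. By Hopf's decomposition, such a $\nu$ is recurrent as soon as $\sum\cK^ng=\infty$ $\nu$-a.e.\ for one integrable $g\ge0$. For a finite invariant $\nu$ one can take $g=1$.

\begin{lemma}\label{l:rec}
Let $\nu$ be recurrent.
\begin{enumerate}[\upshape(a)]
\item We have $\cK1=1$ $\nu$-a.e. If $w$ is bounded and $\cK w\le w$ or $\cK w\ge w$ $\nu$-a.e., then $w(X_1)=w(X_0)$ $\PP_\nu$-a.e.
\item If $\eta\ll\nu$ is $\sigma$-finite and $\eta\cK\le\eta$, then $\eta\cK=\eta$.
\item $t_\infty=\infty$ $\PP_\nu$-a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $0\le w\le1$ and $\cK w\le w$, then $\sum\cK^n(w-\cK w)\le1$, so $\cK w=w$. In particular $\cK1=1$, and an affine change gives $\cK w=w$ in all the stated cases. Then $\cK w^2\ge w^2$, hence $\cK w^2=w^2$. So $w(X_1)$ has zero conditional variance given $X_0$.

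(b) Let $\delta=\eta-\eta\cK$ and take $g>0$ with $\int g\,d\eta<\infty$. Then $\int\sum_n\cK^ng\,d\delta\le\int g\,d\eta$, which forces $\delta=0$.

(c) The function $w(x)=\EE_xe^{-t_\infty}$ satisfies $w=\cK_1w\le\cK w$. By (a), $(\cK-\cK_1)w=0$ $\nu$-a.e. Hence $w=\cK_1w=0$ $\nu$-a.e.
\end{proof}

\section{Existence of invariant measures and densities}\label{s:inv}

For a measure $\mu$ put $\hat\mu=\sum_{k\ge1}\mu\cK_1^k$.

\begin{lemma}\label{l:camp}
If $\mu$ is $\sigma$-finite and invariant for the process, then $\hat\mu$ is $\sigma$-finite and
\[
\EE_\mu\sum_{k\ge1}F(t_k,X_k)=\int_0^\infty\!\!\int_EF(t,y)\,\hat\mu(dy)\,dt\quad\text{for all }F\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{e:id}, $\hat\mu\cR_1\le\mu\cU_1=\mu$. If $g>0$ is $\mu$-integrable, then $\cR_1g>0$ is $\hat\mu$-integrable, so $\hat\mu$ is $\sigma$-finite. Let $\hat\mu(B)<\infty$ and
\[
N(t)=\EE_\mu\#\{k\ge1:t_k\le t,\ X_k\in B\}\le e^t\hat\mu(B).
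\]
The Markov property and invariance give $N(s+t)=N(s)+N(t)$. Thus $N(t)=ct$, where $c=\int e^{-t}dN(t)=\hat\mu(B)$. This proves the formula for rectangles, and hence in general.
\end{proof}

The next statement does not need condition \eqref{e:mean}.

\begin{proposition}\label{p:up}
Let $\nu$ be recurrent with $\nu\cK\le\nu$. Then $\nu\cK=\nu$, the measure $\mu=\nu\cR$ is $\sigma$-finite and invariant for the process, and $\hat\mu=\nu$.
\end{proposition}

\begin{proof}
Lemma~\ref{l:rec}(b) gives $\nu\cK=\nu$. So by \eqref{e:id},
\begin{equation}\label{e:two}
\nu=\nu\cK_1+\mu\cK_1,\qquad \mu=\nu\cR_1+\mu\cR_1 .
\end{equation}
Since $t_1<\infty$ $\PP_\nu$-a.e., the same is true $\PP_\mu$-a.e. If $g>0$ is $\nu$-integrable, then $\cK_1g$ is therefore positive $\mu$-a.e., and it is $\mu$-integrable by \eqref{e:two}. Hence $\mu$ is $\sigma$-finite.

Iterating the first identity in \eqref{e:two} gives $\nu=\hat\mu+\delta$, where $\delta$ is the decreasing limit of $\nu\cK_1^n$. We have $\delta=\delta\cK_1\le\delta\cK$, so $(\nu-\delta)\cK\le\nu-\delta$. By Lemma~\ref{l:rec}(b) this is an equality. Hence $\delta(\cK-\cK_1)=0$, and so $\delta=\delta\cK_1=0$. Thus $\hat\mu=\nu$, and the second identity in \eqref{e:two} becomes $\mu=\mu\cU_1$.

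Finally, let $\mu(B)<\infty$ and $y(t)=\mu\cP_t(B)$. Then
\[
y(t)=\mu\cU_1\cP_t(B)=e^t\int_t^\infty e^{-s}y(s)\,ds\le e^t\mu(B).
\]
So $y$ is continuous, then differentiable, and $y'=0$. This proves invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) By Lemma~\ref{l:rec} and Proposition~\ref{p:up}, (a) implies (b), (d) and $\nu\cK=\nu$. Clearly (b) implies (c). Next,
\[
\EE_x(t_\infty)=\cU_01(x)=\sum_n\cK^n\cR1(x),
\]
and $\cR1$ is $\nu$-integrable by \eqref{e:mean}. So (c) implies (a).

Assume (d). The measure $\nu\cR$ is finite, so $\cP_t1=1$ for every $t$, and $\cU_01=\infty$, $\nu\cR$-a.e. Since $\cP_t\cU_01\le\cU_01$, we get $\cU_01\ge\cR_1\cU_01=\infty$ $\nu$-a.e. This is (c).

(ii) Every measure of the stated form is finite and invariant. It satisfies $\hat\mu=\nu$, because $\mu^\circ\cK_1=0$. This gives uniqueness and, with Lemma~\ref{l:camp}, the meaning of $\nu$.

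Conversely, let $\mu$ be finite and invariant, and put $\nu=\hat\mu$. By Lemma~\ref{l:camp}, $\nu=\lambda\sum_{k\ge1}\mu\cK_\lambda^k$ for every $\lambda>0$. Hence
\[
\nu\cK_\lambda\le\nu,\qquad \nu\cR_\lambda\le\lambda\mu\cU_\lambda=\mu .
\]
Letting $\lambda\downarrow0$ gives $\nu\cK\le\nu$ and $\nu\cR\le\mu$, so \eqref{e:mean} holds. The function $w(x)=\EE_xe^{-t_\infty}$ vanishes $\mu$-a.e., because $\mu\cP_t(E)=\mu(E)$. As $\cK_1w=w$, it also vanishes $\nu$-a.e. By (i), $\nu$ is recurrent and invariant for $\cK$.

Proposition~\ref{p:up} now shows that $\mu^\circ=\mu-\nu\cR$ is invariant for the process and that $\widehat{\mu^\circ}=0$. So no jump occurs under $\PP_{\mu^\circ}$, and $\mu^\circ$ is invariant for the semiflow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dens}]
Under \eqref{N} we have $\mu^\circ=0$. Also, $\nu\ll m_0$ implies $\nu\cR\ll m$, and $\mu\ll m$ implies $\hat\mu\ll m_0$. The bijection follows from Theorem~\ref{t:main}(ii).

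Suppose that there are no absorbing sets. The chain cannot leave the support of an invariant function, so each nonzero invariant function is positive a.e. Let $f_*$ and $f$ be nonzero recurrent functions and let $c>0$. The function $\min(f,cf_*)$ is subinvariant, hence invariant by Lemma~\ref{l:rec}(b). So $(f-cf_*)^+$ is invariant, and it is either zero or positive a.e. As $c$ is arbitrary, $f/f_*$ is constant. Non-explosion follows from Lemma~\ref{l:rec}(c) and $m\cK\ll m_0$. Positivity of $R_0f_*$ follows from \eqref{N}.

Finally, suppose that $K$ has a unique invariant density $f_*$ and that $f_*>0$ a.e. If $B$ were absorbing, Lemma~\ref{l:rec}(a) would give $1_B(X_1)=1_B(X_0)$ a.e. Then $1_Bf_*$ would be invariant, contrary to uniqueness.
\end{proof}

\section{Asymptotic behavior of the minimal semigroup}\label{s:asy}

Throughout this section \eqref{N} holds and there are no absorbing sets. Up to the proof of Theorem~\ref{t:tri} we also assume that $m_0$ is recurrent. We write $\PP=\PP_{\nu_0}$ and $m'=\nu_0\cU_1$, which is a probability measure equivalent to $m$. By Lemma~\ref{l:rec}(a), a bounded function with $w\le\cK w$ $\nu_0$-a.e.\ has level sets that the chain cannot leave. It is therefore constant $\nu_0$-a.e. Note also that $\cK$ is weak* continuous on $L^\infty(\nu_0)$.

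\begin{lemma}\label{l:eig}
\begin{enumerate}[\upshape(a)]
\item If $u_n$ satisfies \eqref{e:freq} and $\tilde u_n=\cK_{i\omega}u_n$, then $|\tilde u_n(X(0))|\to1$ and $\tilde u_n(X(t))-e^{i\omega t}\tilde u_n(X(0))\to0$ in $L^1(\PP_{m'})$ for every $t\ge0$.
\item For $\omega\in\Gamma$ there is $u_\omega\colon E\to\TT$ such that $u_\omega(X_1)=e^{i\omega t_1}u_\omega(X_0)$ a.s.\ under $\PP$ and $\PP_{m'}$, and $u_\omega(X(t))=e^{i\omega t}u_\omega(X(0))$ $\PP_{m'}$-a.s.\ for each $t$.
\item Let $w$ be bounded with $w=\cK_{i\omega}w$ $(\nu_0+m')$-a.e. Then $w$ is a.e.\ a multiple of $u_\omega$ if $\omega\in\Gamma$, and a.e.\ zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The law of each $X_k$ is absolutely continuous with respect to $\nu_0$. So by induction $e^{-i\omega t_k}u_n(X_k)-u_n(X_0)\to0$ in probability for every $k$. As there is no explosion, this remains true when $k$ is the index of the first jump after a fixed time $s$. Conditioning on the process up to time $s$ gives
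\[
e^{-i\omega s}\tilde u_n(X(s))-u_n(X_0)\to0\quad\text{in }L^1(\PP).
\]
Use this at times $s$ and $s+t$, and integrate with respect to $e^{-s}ds$.

(b) Apply (a) to a constant sequence $u$. The function $u_\omega=\cK_{i\omega}u$ equals $u$ $\nu_0$-a.e.\ and is unimodular $m'$-a.e.; we redefine it on the exceptional null set. It satisfies $u_\omega=\cK_{i\omega}u_\omega$ a.e. A unimodular random variable with unimodular mean is constant, which gives the first identity. The second comes from (a).

(c) We have $|w|\le\cK|w|$, so $|w|$ is constant $\nu_0$-a.e. If the constant is not zero, then $w(X_1)=e^{i\omega t_1}w(X_0)$ $\PP$-a.s., as in (b). So $\omega\in\Gamma$, and $w/u_\omega$ is fixed by $\cK$ and hence constant $\nu_0$-a.e. In both cases the equation determines $w$ $m'$-a.e., since $m'\cK\ll\nu_0$.
\end{proof}

Let $H=L^2(\RR,e^{-|s|}ds)$, and let $\cL\subset H$ be the set of $2$-Lipschitz functions $z\colon\RR\to[-1,1]$. It is convex and compact, and convergence in $\cL$ is locally uniform convergence. The shifts $\sigma_tz=z(\cdot+t)$ form a continuous flow on $\cL$, and
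\begin{equation}\label{e:dist}
\|\sigma_tz\|_H^2\le e^{|t|}\|z\|_H^2,\qquad z\in H .
\end{equation}
Let $p(z)=\inf\{t>0:\sigma_tz=z\}\in[0,\infty]$. This is a Borel function on $\cL$.

\begin{lemma}\label{l:clock}
There are Borel functions $\rho_k\colon\cL\to\RR$ with the following properties for all $t>0$. If $p(z)=\infty$, then $\rho_k(\sigma_tz)-\rho_k(z)=t$ for all large $k$. If $0<p(z)<\infty$, then $\rho_k(\sigma_tz)-\rho_k(z)\in t+p(z)\ZZ$ for all $k$.
\end{lemma}

\begin{proof}
The set $\alpha(z)$ of limit points of $\sigma_{-s}z$ as $s\to\infty$ is nonempty and compact. It is constant along orbits and depends on $z$ in a Borel way. The Kuratowski--Ryll-Nardzewski selection theorem \cite[Theorem 12.13]{kechris} gives a Borel map $z\mapsto a(z)\in\alpha(z)$ that is constant along orbits.

The points $z$ whose orbit contains $a(z)$ form an invariant Borel set, which includes all periodic points. For such $z$, let $\rho_k(z)$ be the solution $s$ of $z=\sigma_sa(z)$ of least modulus, taken positive if there are two. This choice has the required properties.

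For the remaining points put
\[
\rho_k(z)=\inf\{s\ge0:\|\sigma_{-s}z-a(z)\|_H<1/k\}<\infty .
\]
The compact arc $\{\sigma_sz:0\le s\le t\}$ has positive distance from $a(z)$. Once $1/k$ is below this distance, $\rho_k(\sigma_tz)=\rho_k(z)+t$.
\end{proof}

The next proposition is the main step. It says that a map which almost intertwines the chain with the flow $\sigma$ takes almost periodic values, with period $\tau$.

\begin{proposition}\label{p:key}
Suppose that $\Gamma_a\subseteq(2\pi/\tau)\ZZ$. If $Z_n\colon E\to\cL$ and
\begin{equation}\label{e:equiv}
\|\sigma_{-t_1}Z_n(X_1)-Z_n(X_0)\|_H\to0\quad\text{in $\PP$-probability},
\end{equation}
then $\|\sigma_\tau Z_n-Z_n\|_H\to0$ in $\nu_0$-measure.
\end{proposition}

\begin{proof}
Suppose not, and let $W=\{z\in\cL:\sigma_\tau z\ne z\}$. Along a subsequence, $(Z_n(X_0),t_1)$ converges in law to a pair $(\zeta,\theta)$ with $\Pr(\zeta\in W)>0$. By \eqref{e:equiv} and \eqref{e:dist}, the triple $(Z_n(X_0),Z_n(X_1),t_1)$ then converges in law to $(\zeta,\sigma_\theta\zeta,\theta)$.

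For $z\in W$ put $\xi(z)=2\pi/p(z)$ if $p(z)<\infty$, and $\xi(z)=\pi/\tau$ otherwise. The function $\xi$ is constant along orbits and takes no value in $(2\pi/\tau)\ZZ$. Let $F_k=e^{i\xi\rho_k}$ on $W$ and $F_k=1$ elsewhere. By Lemma~\ref{l:clock}, for $z\in W$ and $t>0$,
\[
F_k(\sigma_tz)=e^{i\xi(z)t}F_k(z)\quad\text{for all large }k .
\]
Choose $\omega\notin(2\pi/\tau)\ZZ$ in the support of the measure $\Pr(\zeta\in W,\ \xi(\zeta)\in\cdot)$. We obtain a contradiction by showing that $\omega\in\Gamma_a$.

Fix $\varepsilon>0$. The set $A=\{z\in W:|\xi(z)-\omega|<\varepsilon\}$ is invariant, and $\beta=\Pr(\zeta\in A)>0$. For $u\colon E\to\TT$ consider the event
\[
G(u)=\{|u(X_1)-e^{i\omega t_1}u(X_0)|\ge\varepsilon(1+t_1)\}.
\]
We claim that for every $\delta>0$ there are $B\subseteq E$ and $u\colon E\to\TT$ with
\begin{equation}\label{e:local}
\nu_0(B)>\beta/2,\qquad \PP\bigl(1_B(X_1)\ne1_B(X_0)\bigr)<\delta,\qquad \PP\bigl(\{X_0\in B\}\cap G(u)\bigr)<\delta .
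\end{equation}
First fix $k$ so large that
\[
\Pr\bigl(\zeta\in A,\ |F_k(\sigma_\theta\zeta)-e^{i\omega\theta}F_k(\zeta)|>\varepsilon\theta\bigr)<\delta/2 .
\]
Let $\kappa$ be the sum of the laws of $\zeta$ and $\sigma_\theta\zeta$. Sets with $\kappa$-null boundary form an algebra that is dense in the measure algebra of $\kappa$. So there are a set $A'$ and a map $F'\colon\cL\to\TT$ such that $1_{A'}$ and $F'$ are continuous $\kappa$-a.e., while $\kappa(A\triangle A')$ and $\kappa(|F'-F_k|>\varepsilon/3)$ are as small as we wish. By the continuous mapping and portmanteau theorems, $B=Z_n^{-1}(A')$ and $u=F'\circ Z_n$ satisfy \eqref{e:local} for large $n$. This proves the claim.

Now take pairs $(B_j,u_j)$ satisfying \eqref{e:local} with $\delta=\delta_j\to0$. We may assume that $1_{B_j}$ converges weak* to a function $b$. Since $\int|\cK1_{B_j}-1_{B_j}|\,d\nu_0\le\delta_j$, we have $\cK b=b$. So $b$ is a constant, at least $\beta/2$, and $\nu_0(B_j\cap S)\to b\,\nu_0(S)$ for every set $S$.

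We can therefore pass to a subsequence such that $\sum\delta_j<\varepsilon/2$ and each $B_j$ covers at least the fraction $\beta/4$ of what its predecessors leave uncovered. The sets $B_j$ then cover $\nu_0$-almost all of $E$. Let $J(x)$ be the first $j$ with $x\in B_j$, and put $u(x)=u_{J(x)}(x)$. By \eqref{e:local}, $\PP(J(X_1)\ne J(X_0))\le\sum\delta_j$, and hence $\PP(G(u))\le2\sum\delta_j<\varepsilon$. As $\varepsilon$ is arbitrary, $\omega\in\Gamma_a$.
\end{proof}

We apply this to bounded space--time harmonic functions.

\begin{proposition}\label{p:harm}
Suppose that $\Gamma_a\subseteq(2\pi/\tau)\ZZ$ and that, for some density $f_0$, $P(t)f_0$ does not converge to zero locally in measure. If $Z\colon E\to\cL$ satisfies
\begin{equation}\label{e:harm}
Z(x)=\EE_x[\sigma_{-t_1}Z(X_1)]
\end{equation}
for $\nu_0$-a.e.\ $x$, then $\sigma_\tau Z=Z$ $\nu_0$-a.e.
\end{proposition}

\begin{proof}
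Write $Z^T=\sigma_{-T}Z$. The bounded $H$-valued martingale $Z^{t_k}(X_k)$ converges a.s.\ and in mean square to a limit $Z_\infty\in\cL$. The event $\{\sigma_\tau Z_\infty=Z_\infty\}$ is invariant under the shift of the chain. Its $\PP_x$-probability is thus fixed by $\cK$, hence constant, and the constant is $0$ or $1$ by L\'evy's zero--one law. If it is $1$, then $Z(x)=\EE_xZ_\infty$ is $\tau$-periodic. Suppose that it is $0$.

Put
\[
D_T(x)=\|\sigma_\tau Z^T(x)-Z^T(x)\|_H^2,\qquad \gamma_T(x)=\EE_x\|\sigma_{-T}Z_\infty-Z^T(x)\|_H^2 .
\]
By \eqref{e:dist}, changing $T$ by $r$ changes each of these by a factor of at most $e^{|r|}$. Orthogonality of martingale increments gives, for $\nu_0$-a.e.\ $x$,
\begin{equation}\label{e:var}
\gamma_T(x)=\EE_x\|\sigma_{-t_1}Z^T(X_1)-Z^T(x)\|_H^2+\EE_x\gamma_{T+t_1}(X_1).
\end{equation}
In particular, $\cK_1\gamma_T\le\gamma_T$.

Let $\eta=f_0m$, so that $\eta\cK\ll\nu_0$. Under $\PP_\eta$ the sequence $\gamma_{t_k}(X_k)$, $k\ge1$, is a nonnegative supermartingale whose means tend to zero. Therefore
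\begin{equation}\label{e:lim}
\gamma_{t_k}(X_k)\to0,\qquad D_{t_k}(X_k)\to\|\sigma_\tau Z_\infty-Z_\infty\|_H^2>0\qquad\PP_\eta\text{-a.s.}
\end{equation}
By hypothesis there are $c>0$ and $T_n\to\infty$ such that the measures $\eta_n=(\eta\cP_{T_n})\wedge m'$ have mass at least $c$. Let $k_n$ be the index of the first jump after $T_n$. Then $k_n\to\infty$ a.s., and the Markov property gives
\begin{equation}\label{e:dom}
\PP_{\eta_n}\bigl((T_n+t_1,X_1)\in\cdot\bigr)\le\PP_\eta\bigl((t_{k_n},X_{k_n})\in\cdot\bigr).
\end{equation}
Since $\eta_n\le m'$, the laws of $t_1$ under $\PP_{\eta_n}$ are tight. So by \eqref{e:lim} and \eqref{e:dom} there are $\delta_n\in(0,1)$ tending to $0$ with $\PP_{\eta_n}(\gamma_{T_n}(X_1)>\delta_n)\to0$. Define the cutoff functions
\[
w_n=1-(\gamma_{T_n}\wedge1)^{a_n},\qquad a_n=|\log\delta_n|^{-1/2}.
\]
Then $a_n\to0$ and $\delta_n^{a_n}\to0$. Consequently
\begin{equation}\label{e:cut}
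\PP_{\eta_n}(w_n(X_1)<1/2)\to0,\qquad \sup_x w_n(x)^2\gamma_{T_n}(x)\to0 .
\end{equation}

We show that the $w_n$ are almost invariant. Let $M\ge1$. By $\cK_1\gamma_{T_n}\le\gamma_{T_n}$ and Markov's inequality, we have $\gamma_{T_n}(X_1)\le Me^{t_1}\gamma_{T_n}(X_0)$ with $\PP$-probability at least $1-1/M$. On this event
\[
w_n(X_0)-w_n(X_1)\le(Me^{t_1})^{a_n}-1 .
\]
Hence $\EE(w_n(X_0)-w_n(X_1))^+\to0$. Pass to a subsequence along which $w_n\to w$ weak*. Then $w\le\cK w$, so $w=\cK w$, and $\EE(w_n(X_1)-w_n(X_0))\to0$. It follows that $\EE|w_n(X_1)-w_n(X_0)|\to0$.

Together with \eqref{e:var} and \eqref{e:cut}, this shows that the maps $Z_n=w_nZ^{T_n}\colon E\to\cL$ satisfy \eqref{e:equiv}. By Proposition~\ref{p:key}, $w_n^2D_{T_n}\to0$ in $\nu_0$-measure. Now $\eta_n\cK\le m'\cK\ll\nu_0$. Using \eqref{e:cut} and the tightness of $t_1$, we get
\[
\PP_{\eta_n}(D_{T_n+t_1}(X_1)>\varepsilon)\to0\quad\text{for every }\varepsilon>0 .
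\]
By \eqref{e:dom}, $\liminf_n\PP_\eta(D_{t_{k_n}}(X_{k_n})\le\varepsilon)\ge c$ for every $\varepsilon>0$. This contradicts \eqref{e:lim}.
\end{proof}

To return to the semigroup, take $|g|\le1$, $\lambda\ge1$ and $r\ge0$, and put
\begin{equation}\label{e:Z}
Z(x)(s)=\cP_{(r+s)^+}\cU_\lambda g(x).
\end{equation}
Since $\cP_t\cU_\lambda g=e^{\lambda t}\int_t^\infty e^{-\lambda s}\cP_sg\,ds$, we have $Z(x)\in\cL$. Conditioning on the first jump gives
\begin{equation}\label{e:first}
\bigl|Z(x)(s)-\EE_x[Z(X_1)(s-t_1)]\bigr|\le2\,\PP_x(t_1>r+s).
\end{equation}

\begin{corollary}\label{c:zero}
Under the hypotheses of Proposition~\ref{p:harm}, $\|P(t)f\|\to0$ for every real $f\in L^1(m)$ such that $\int fu_\omega\,dm=0$ for all $\omega\in\Gamma$.
\end{corollary}

\begin{proof}
The functions $f$ with $\|P(t)f\|\to0$ form a closed subspace, and $\lambda U_\lambda f\to f$ weakly by \eqref{e:leb}. So it suffices to show that $\|P(t)U_\lambda f\|\to0$ for each $\lambda\ge1$.

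Otherwise there are $c>0$ and $|g_n|\le1$ with $\int f\,\cP_n\cU_\lambda g_n\,dm\ge c$. Let $Z_n$ be given by \eqref{e:Z} with $g=g_n$ and $r=n$. By Mazur's lemma in $L^2(\nu_0+m';H)$, suitable convex combinations of $\{Z_j:j\ge n\}$ converge $(\nu_0+m')$-a.e.\ to a map $Z\colon E\to\cL$. By \eqref{e:first}, equation \eqref{e:harm} holds $(\nu_0+m')$-a.e. Moreover,
\[
\int f(x)Z(x)(0)\,m(dx)\ge c .
\]
By Proposition~\ref{p:harm}, $Z(x)$ is $\tau$-periodic $\nu_0$-a.e., and hence also $m$-a.e.\ by \eqref{e:harm}. Its Fourier coefficients
\[
w_\omega(x)=\frac1\tau\int_0^\tau e^{-i\omega s}Z(x)(s)\,ds,\qquad\omega\in(2\pi/\tau)\ZZ,
\]
satisfy $w_\omega=\cK_{i\omega}w_\omega$. By Lemma~\ref{l:eig}(c), $\int fw_\omega\,dm=0$. Fej\'er's theorem and dominated convergence give $\int f(x)Z(x)(0)\,m(dx)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tri}]
The three alternatives exclude each other. Apply Hopf's decomposition to $K$. Since there are no absorbing sets, either $D$ is null, in which case $m_0$ is recurrent, or $C$ is null.

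Suppose that $C$ is null. Take $0<\psi\le1$ with $\sum\cK^n\psi\le1$ $m_0$-a.e., and let $g=\cK_1\psi>0$. By \eqref{e:id}, $\cU_0g\le\sum_{n\ge1}\cK^n\psi\le1$ $m$-a.e. Hence
\begin{equation}\label{e:trans}
\cP_t\cU_1g\le\int_t^\infty\cP_sg\,ds\to0\quad\text{boundedly $m$-a.e.}
\end{equation}
As $\cU_1g>0$, alternative (3) holds.

Now let $m_0$ be recurrent. The closed group $\Gamma_a\neq\RR$ lies in $(2\pi/\tau)\ZZ$ for some $\tau>0$. If $P(t)f\to0$ locally in measure for every density $f$, then (3) holds. Otherwise this fails for some density $f_0$, and Corollary~\ref{c:zero} applies. Since $\cP_\tau u_\omega=u_\omega$ for $\omega\in\Gamma$, it gives
\[
\|P(t+\tau)f_0-P(t)f_0\|\to0 .
\]
If $P(\tau)$ had no invariant density, Neveu's theorem would give $\psi>0$ and integers $k_j$ with $\sum_j\cP_{k_j\tau}\psi\le M<\infty$. Then, for every $N$,
\[
N\limsup_{t\to\infty}\int\psi\,P(t)f_0\,dm=\limsup_{t\to\infty}\sum_{j=1}^N\int\psi\,P(t+k_j\tau)f_0\,dm\le M .
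\]
So $\int\psi\,P(t)f_0\,dm\to0$, contrary to the choice of $f_0$. Thus $P(\tau)$ has an invariant density. Averaging its orbit over $[0,\tau]$ gives an invariant density $h$ of the semigroup, and $h>0$ a.e.\ by Corollary~\ref{c:dens}.

If $\Gamma=\{0\}$, apply Corollary~\ref{c:zero} to $f-h$ to obtain (1).

Otherwise $\Gamma=(2\pi/p)\ZZ$ for some $p>0$. Write $u_{2\pi/p}=e^{2\pi i\rho/p}$. By Lemma~\ref{l:eig}, $\rho(X(t))=\rho(X(0))+t$ $\PP_m$-a.e., and each $u_\omega$ is a multiple of a power of $u_{2\pi/p}$. The law of $\rho$ under $hm$ is invariant under rotations, hence uniform. For a density $f$, the function $f-q_f(\rho)h$ has zero integral against every bounded function of $\rho$. Moreover, $P(t)(q_f(\rho)h)=q_f(\rho-t)h$. Corollary~\ref{c:zero} now gives (2).
\end{proof}

\begin{remark}\label{r:sweep}
In two situations alternative (3) improves to sweeping, that is, to $\int_BP(t)f\,dm\to0$ for all densities $f$. If $m_0$ is not recurrent, \eqref{e:trans} gives sweeping from the sets $B=\{\cU_1g>1/j\}$, which exhaust $E$. If there is a nonzero recurrent function $f_*$, we get sweeping from every $B$ with $\int_BR_0f_*\,dm<\infty$. Indeed, for $f\le cR_0f_*$ this follows from Proposition~\ref{p:up} and dominated convergence, and such $f$ are dense in the positive cone. When a power of $K$ is partially integral, one of the two situations always occurs, by Harris's theorem on $\sigma$-finite invariant measures \cite[Chapter VI]{foguel}.
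\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:unif}]
Let $\mu=hm$ and $\nu=\hat\mu$. By Corollary~\ref{c:dens}, $\nu$ is recurrent and equivalent to $m_0$. By duality, the supremum in \eqref{e:unif} equals
\[
Q(t)=\sup_{|g|\le1}\int|(\cP_{t+\tau}-\cP_t)\cU_1g|\,d\mu ,
\]
which is nonincreasing in $t$.

Suppose that $\omega\in\Gamma_a$ and $e^{i\omega\tau}\ne1$. For the functions $\tilde u_n$ of Lemma~\ref{l:eig}(a) and each $t$,
\[
\int|(\cP_{t+\tau}-\cP_t)\cU_1\tilde u_n|\,d\mu\to\frac{|e^{i\omega\tau}-1|}{|1-i\omega|}.
\]
Taking real and imaginary parts shows that $Q$ is bounded away from zero.

Conversely, let $\Gamma_a\subseteq(2\pi/\tau)\ZZ$. For $|g|\le1$ put $v(t,x)=\cP_t\cU_1g(x)$ and
\[
V_g(t,x)=\EE_x\bigl[(v(t-t_1,X_1)-v(t,x))^2;\ t_1\le t\bigr].
\]
Fix $T$. The martingale $\EE_\mu[\cU_1g(X(T))\mid X_j,t_j,\ j\le k]$ is bounded by $1$, and it equals $v(T-t_k,X_k)$ on $\{t_k\le T\}$. Orthogonality of its increments and Lemma~\ref{l:camp} give
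\begin{equation}\label{e:energy}
1\ge\EE_\mu\sum_{k\ge1}1_{\{t_k\le T\}}V_g(T-t_k,X_k)=\int_0^T\!\!\int_EV_g(t,x)\,\nu(dx)\,dt .
\end{equation}
Take any sequence $|g_n|\le1$. By \eqref{e:energy} with $T=2n^2$, there is $r_n\in[n,2n^2]$ such that
\[
\int_{r_n-n}^{r_n+n}\!\int_EV_{g_n}(t,x)\,\nu(dx)\,dt\le1/n .
\]
Let $Z_n$ be given by \eqref{e:Z} with $g=g_n$, $\lambda=1$ and $r=r_n$. The last bound gives
\[
\EE_\nu\Bigl[\int_{-n/2}^{n/2}\bigl(Z_n(X_1)(s-t_1)-Z_n(X_0)(s)\bigr)^2ds;\ t_1\le n/2\Bigr]\le1/n ,
\]
which implies \eqref{e:equiv}. By Proposition~\ref{p:key}, $\sigma_\tau Z_n-Z_n\to0$ in $\nu_0$-measure, locally uniformly in $s$. Now use \eqref{e:first} with $s=0$ and $s=\tau$, together with $\mu\cK\ll\nu_0$. We obtain
\[
\int|(\cP_{r_n+\tau}-\cP_{r_n})\cU_1g_n|\,d\mu\to0 .
\]
The integral does not increase when $r_n$ is replaced by $2n^2$. As the $g_n$ were arbitrary, $Q(2n^2)\to0$.
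\end{proof}

\section{Sufficient conditions for the absence of approximate frequencies}\label{s:suff}

We keep \eqref{N} and assume that there are no absorbing sets. Recall that $K^k$ is \emph{partially integral} if $\cK^k(x,dy)\ge q(x,y)\,\nu_0(dy)$ for $\nu_0$-a.e.\ $x$, where $q\ge0$ is not a.e.\ zero.

\begin{proposition}\label{p:crit}
If $\omega\in\Gamma_a$, then $e^{i\omega t_k}$ is $\PP$-a.s.\ a function of $(X_0,X_k)$ for every $k$. If $\Gamma_a=\RR$, there is $c\colon E\times E\to\RR$ such that
\[
c(y,x)=-c(x,y),\qquad t_k=c(X_0,X_k)\quad\PP\text{-a.s.\ for all }k .
\]
Consequently, each of the following conditions implies $\Gamma_a\ne\RR$:
\begin{enumerate}[\upshape(a)]
\item for some $k$, the time $t_k$ is not a.s.\ a function of $(X_0,X_k)$;
\item for some $k,l\ge1$, the laws of $(X_0,X_k)$ and $(X_l,X_0)$ are not mutually singular, as happens when the chain is reversible for a measure equivalent to $m_0$;
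\item some power of $K$ is partially integral.
\end{enumerate}
\end{proposition}

\begin{proof}
Pass to a subsequence along which \eqref{e:freq} holds a.s. Since $\nu_0\cK\ll\nu_0$, it then holds a.s.\ at every step of the chain. So $u_n(X_k)\overline{u_n(X_0)}\to e^{i\omega t_k}$ a.s. Let $c_\omega(x,y)=\lim u_n(y)\overline{u_n(x)}$ where the limit exists, and $c_\omega=1$ elsewhere. Then
\[
e^{i\omega t_k}=c_\omega(X_0,X_k),\qquad c_\omega(y,x)=\overline{c_\omega(x,y)} .
\]
If $\Gamma_a=\RR$, put $c=\lim_jj\operatorname{Im}c_{1/j}$ where the limit exists and is finite, and $c=0$ elsewhere. This function has the stated properties.

Condition (a) excludes such a function. So does (b), because $c(X_0,X_k)>0>c(X_l,X_0)$ a.s.

For (c), let $\bar\cK=\sum_{j\ge1}2^{-j}\cK^j$. If $\nu_0(B)>0$, then $\bar\cK1_B>0$ a.e. Indeed, the chain cannot leave the set where $\bar\cK1_B$ vanishes, so this set is null or conull. If it were conull, $E\setminus B$ would be absorbing.

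Let $A=\{y:\int q(x,y)\,\nu_0(dx)>0\}$, a set of positive measure. By the preceding observation, $\int\bar\cK(x,dx')q(x',y)>0$ for a.e.\ $(x,y)\in E\times A$. Hence $1_A\nu_0\ll\bar\cK(x,\cdot)$ for a.e.\ $x$. The same observation gives $\nu_0\ll(1_A\nu_0)\bar\cK$. Therefore $\nu_0\ll\bar\cK(x,\cdot)$ for a.e.\ $x$. A function $c$ as above would then be positive $\nu_0\otimes\nu_0$-a.e., which contradicts antisymmetry.
\end{proof}

In the setting of \cite[Section 4]{bt}, condition (c) follows from the rank condition of \cite[Lemma 4.1]{bt} at a single point. So for an irreducible chain that condition already gives Theorem~\ref{t:tri}. The second rank condition \cite[Lemma 4.6]{bt}, which makes $P(t)$ partially integral, can be replaced by $\Gamma=\{0\}$. By Lemma~\ref{l:eig}(b), this is also necessary for asymptotic stability.

\section{Examples}\label{s:ex}

\begin{example}
This classical example shows that recurrence cannot be omitted from Theorem~\ref{t:main}; compare \cite[Remark 3.6]{bt}. Let $E=\ZZ^d$ and $\pi_tx=x$. Let the jumps be those of the simple random walk, and take $\varphi>0$ with $\sum_x1/\varphi(x)<\infty$. In every dimension the counting measure is invariant for $\cK$ and satisfies \eqref{e:mean}, and $K$ has no invariant density. For $d\le2$ the process has an invariant density, proportional to $1/\varphi$. For $d\ge3$ it explodes and has none.
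\end{example}

\begin{example}
Here both the hypothesis on the chain in \cite{bt} and partial integrality can fail. Let $\phi_t$ be a continuous flow on a manifold $M$. Assume that it preserves an ergodic probability measure $\ell$ for which every orbit is null. Let $E=M\times\{-1,1\}$ and $\pi_t(x,j)=(\phi_{jt}x,j)$, and let each jump reverse the sign $j$. The intensity $\varphi(x)$ is any continuous function with $\inf\varphi>0$.

Let $m_0=m$ be the product of $\ell$ with the uniform distribution on the signs, and put $\nu=\varphi m$. Invariance of $\ell$ gives, for $g\ge0$,
\[
\int\cR g\,d\nu=\int g(y,j)\int_0^\infty\varphi(\phi_{-jt}y)\,e^{-\int_0^t\varphi(\phi_{-js}y)\,ds}\,dt\,dm=\int g\,dm .
\]
So $\nu\cR=m$, and hence $\nu\cK=\nu$ and \eqref{N} holds. Up to time $t$ the position stays in a compact orbit segment, so there is no explosion. By Theorem~\ref{t:main}, $\nu$ is recurrent and $1$ is an invariant density.

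If $B$ were absorbing, Lemma~\ref{l:rec}(a) would give $1_B(\phi_{js}x,-j)=1_B(x,j)$ a.e.\ for almost all $s>0$. By continuity in $L^1$ this would hold for all $s\ge0$, which ergodicity excludes.

The first two holding times $s_1,s_2$ have a joint density given $X_0$, and $X_2$ depends on them only through $s_1-s_2$. So $e^{i\omega(s_1+s_2)}$ is a function of $(X_0,X_2)$ only for $\omega=0$. By Proposition~\ref{p:crit}, $\Gamma_a=\{0\}$, and the semigroup is asymptotically stable.

The process never leaves the orbit on which it starts, so no $P(t)$ and no power of $K$ is partially integral. If $\int\varphi\,d\ell=\infty$, then $K$ has no invariant density either. This can occur, for instance, for the geodesic flow of a noncompact hyperbolic surface of finite area.
\end{example}

\begin{example}
Let $E=\RR/\ZZ$ with Lebesgue measure, $\pi_tx=x+t$, and let $\varphi$ be continuous and positive. Let the jumps be $x\mapsto x+a$, where $a$ has an arbitrary law $\beta$. The operator $K$ has a kernel bounded below by a positive constant, so it has a positive invariant density by Doeblin's theorem. Hence the process has an invariant density, and Proposition~\ref{p:crit}(c) applies.

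By Lemma~\ref{l:eig}(b), each $u_\omega$ is a multiple of $e^{2\pi ikx}$, where $\omega=2\pi k$ and $ka=0$ in $\RR/\ZZ$ for $\beta$-a.e.\ $a$. Conversely, each such $\omega$ is a frequency. So the semigroup is asymptotically periodic if $\beta$ is carried by a finite subgroup, and asymptotically stable otherwise. No absolute continuity of $\beta$ is needed.
\end{example}

\begin{example}\label{x:triv}
The hypothesis $\Gamma_a\ne\RR$ cannot be dropped from Theorem~\ref{t:tri}. Let $\pi_t$ be an ergodic semiflow preserving a probability measure $m=m_0$. Take $\varphi=1$ and $\cJ(x,\cdot)=\delta_x$. Then $K=U_1$ has the unique invariant density $1$, and $\cP_tg=g\circ\pi_t$. The function $Q$ from the proof of Theorem~\ref{t:unif} is constant, and it vanishes only if $\pi_\tau$ is the identity a.e. So $\Gamma_a=\RR$ unless the semiflow is periodic.

For a nontrivial weakly mixing invertible flow, $\Gamma=\{0\}$ and the operators $P(t)$ are isometries. None of the three alternatives holds. For an exact semiflow, on the other hand, the semigroup is asymptotically stable \cite{lm}.
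\end{example}

\end{document}
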